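\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\f}{\mathcal F}
\newcommand{\p}{\mathcal P}
\newcommand{\nl}{\mathcal{NL}}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\nn}{\mathbf n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}}

\title[A necessary and sufficient minimality criterion]{A necessary and sufficient local minimality criterion for a nonlocal isoperimetric problem on $\R^N$}
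\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sum of the perimeter and of a Riesz energy with arbitrary exponent $\alpha\in(0,N)$. In an $L^1$-neighbourhood of any regular critical set we determine the energy up to constants, in terms of an analytic function of finitely many moments and of a distance which controls the normals. It follows that positivity of the second variation modulo rigid motions is equivalent to quadratic stability, and that every regular local minimizer, degenerate or not, satisfies a quantitative inequality. We show that the ball is never a local minimizer at its stability threshold. For $N\le7$ we obtain a global stability inequality for every volume, and we prove that the volumes admitting a minimizer form a locally finite union of intervals.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the local minimizers, under a volume constraint, of
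\begin{equation}\label{eq:F}
\f(E):=\p(E)+\gamma\,\nl(E),\qquad \nl(E):=\int_E\int_E\frac{\dd x\dd y}{|x-y|^\alpha},\qquad \alpha\in(0,N),\ \gamma>0,
\end{equation}
where $E\subset\R^N$, $N\ge2$, and $\p$ is the perimeter. The case $N=3$, $\alpha=1$ is Gamow's liquid drop model. Balls are the only global minimizers for small volumes \cite{BC,FFMMM}, and for $\alpha\le2$ no minimizer exists for large volumes (see \cite{FN} and its references). Global minimizers were recently shown to be balls whenever they exist, by Chodosh and Gianocca \cite{CG} for $N=3$, $\alpha=1$, by Deng and Luo \cite{DL} for $N=3$ and all $\alpha$, and in \cite{4D} for $N=4$, $\alpha=2$.

The basic result on local minimizers is due to Bonacini and Cristoferi \cite[Theorem~2.8]{BC}, who built on the work of Acerbi, Fusco and Morini \cite{AFM} in the periodic setting. It states that, if $\alpha<N-1$ and $E$ is a regular critical set whose second variation is positive modulo translations, then
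\begin{equation}\label{eq:BC}
\f(F)\ge\f(E)+c\min_{x\in\R^N}|F\triangle(x+E)|^2
\end{equation}
for all $F$ of the same volume which are close to $E$ in $L^1$. The range $\alpha\in[N-1,N)$, where the potential of $E$ is no longer Lipschitz, was left open there. To our knowledge it has since been treated only for the ball, by Figalli, Fusco, Maggi, Millot and Morini \cite{FFMMM}. Moreover, the criterion gives no information when the second variation degenerates. This is a serious restriction, because rotations make it degenerate at every set which is not radially symmetric (Remark~\ref{rm:radial}).

We remove both the restriction on $\alpha$ and the nondegeneracy assumption. For every $\alpha\in(0,N)$, positivity of the second variation modulo rigid motions is \emph{equivalent} to quadratic stability. In that case the energy gap is bounded from above and from below by a squared distance $\D$ which also measures the oscillation of the normal (Theorem~\ref{teo:second}). With no assumption on the second variation, a regular critical set is an $L^1$-local minimizer if and only if it minimizes along analytic deformations, and it then satisfies an inequality like \eqref{eq:BC}, with some exponent $q\geq 2$, relative to the nearby minimizers (Theorem~\ref{teo:deg}). For $N\le7$ this covers all local minimizers. Both statements come from a description of the energy near an arbitrary regular critical set (Theorem~\ref{teo:red}).

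We then give three applications. The ball is known to be a local minimizer below an explicit volume and not above it \cite{BC,FFMMM}; we settle the endpoint for all $N$ and $\alpha$ (Theorem~\ref{teo:ball}). For $N=3$, $\alpha=1$ the relevant cubic term goes back to Bohr and Wheeler \cite{BW}, see also Frank \cite{Fr}. Next, for $N\le7$ we prove a global stability inequality for \emph{every} volume, including those for which minimizing sequences split (Theorem~\ref{teo:glob}). The exponent is $2$ when minimizers are balls. For $N=3$, $\alpha=1$ and volumes below the fission threshold, quadratic stability was studied by Gao and Zhang \cite{GZ}. Finally, it is asked in \cite{BC} whether the volumes without a minimizer always form a half-line. Theorem~\ref{teo:struct} is a partial answer: for $N\le7$ they form a locally finite union of intervals.

Several ideas in the proofs come from earlier work. The passage from graphs to sets of finite perimeter through the regularity of quasi-minimizers is due to White \cite{Whi}, Cicalese and Leonardi \cite{CL}, and \cite{AFM}. We carry it out with one auxiliary problem, the $L^1$-total variation problem of \cite{CE}, which does not involve $\f$. The use of a Lyapunov--Schmidt reduction and of the \L ojasiewicz inequality follows Chodosh, Engelstein and Spolaor \cite{CES}, who treated isoperimetric regions in closed analytic manifolds. The control of the normal is in the spirit of Fusco and Julin \cite{FJ}. What makes the whole range of $\alpha$ accessible is that the potential, evaluated \emph{on the moving boundary}, depends analytically on that boundary in the $C^1$-topology.

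Two issues remain open. We do not treat minimizers with singular points, which are not excluded for $N\ge8$. Also, we do not know whether an exponent $q>2$ is really needed for some local minimizer.

\smallskip
The results are stated in Section~\ref{sect:stat}. Section~\ref{sect:graphs} deals with $C^1$-graphs and Section~\ref{sect:l1} with general competitors. The ball is studied in Section~\ref{sect:ball} and the global problem in Section~\ref{sect:glob}. The variation formulas are derived in the Appendix.

\section{Statements of the results}\label{sect:stat}

We fix $N\ge2$, $\alpha\in(0,N)$, $\gamma>0$ and $0<\beta<\min\{1,N-\alpha\}$. Sets have finite volume and finite perimeter, and are identified up to null sets. Integrals on hypersurfaces are taken with respect to $\mathcal H^{N-1}$. We write $a\asymp b$ if $C^{-1}b\le a\le Cb$.

Let $v_F(x):=\int_F|x-y|^{-\alpha}\dd y$. Splitting this integral at $|x-y|=1$, and using $\big||x|^{-\alpha}-|x'|^{-\alpha}\big|\le C|x-x'|^\beta(|x|^{-\alpha-\beta}+|x'|^{-\alpha-\beta})$, one finds $c_0=c_0(m)$ such that
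\begin{equation}\label{eq:lip}
\|v_F\|_{C^{0,\beta}(\R^N)}\le c_0,\qquad|\nl(F)-\nl(F')|\le c_0|F\triangle F'|\qquad\text{if }|F|,|F'|\le m .
\end{equation}

\begin{definition}
A set $E$ with $|E|>0$ is a \emph{local minimizer} if there is $\delta>0$ such that $\f(E)\le\f(F)$ whenever $|F|=|E|$ and $|F\triangle E|<\delta$. It is a \emph{minimizer} if this holds with $\delta=\infty$. It is a \emph{regular critical set} if it is a bounded open set of class $C^1$ and, for some $\lambda\in\R$,
\begin{equation}\label{eq:EL}
H_{\partial E}+2\gamma v_E=\lambda\qquad\text{weakly on }\partial E .
\end{equation}
\end{definition}

Here $H_{\partial E}$ is the trace of the second fundamental form $B_{\partial E}$. By \eqref{eq:lip} and elliptic regularity, regular critical sets are of class $C^{2,\beta}$.

A set $G$ is a \emph{$(\Lambda,r_0)$-minimizer} if $\p(G)\le\p(G')+\Lambda|G\triangle G'|$ whenever $G\triangle G'$ is compactly contained in a ball of radius $r_0$. We use the following classical facts about such sets; see \cite[Part~III]{Mag} and \cite[Theorem~4.2]{BC}.
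\begin{itemize}
\item[(R1)] $|G\cap B_r(x)|\ge cr^N$ for $x\in\overline G$ and $r\le r_1$, where $c,r_1>0$ depend only on $N,\Lambda,r_0$.
\item[(R2)] If $N\le7$, then $G$ is an open set of class $C^1$.
\item[(R3)] If $(\Lambda,r_0)$-minimizers $G_h$ with equibounded perimeters converge in $L^1$ to a bounded set $E$ of class $C^2$, then $\partial G_h$ is eventually a graph over $\partial E$, and converges to $\partial E$ in $C^1$.
\end{itemize}

The next proposition is known (compare \cite[Theorem~2.7]{BC}). We recall why it holds for all $\alpha$.

\begin{proposition}\label{prop:reg}
Local minimizers are bounded, and for $N\le7$ they are regular critical sets. Minimizers with volume in a compact subset of $(0,\infty)$ have equibounded diameters.
\end{proposition}

\begin{proof}
Let $E$ be a local minimizer, and let $|F\triangle E|$ be small with $\p(F)\le\p(E)$. The dilation of $F$ with volume $|E|$ is close to $E$ in $L^1$ and has energy at most $\f(F)+C|F\triangle E|$. By \eqref{eq:lip}, $E$ is then a $(\Lambda,r_0)$-minimizer. The first assertion follows from (R1), (R2) and Lemma~\ref{lem:app}. For minimizers with volume in a compact set, $\Lambda$ and $r_0$ are uniform. Their closure is connected, since otherwise the energy could be lowered by moving one part away. Hence (R1) bounds the diameter.
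\end{proof}

The \emph{second variation} at a regular critical set is the quadratic form on $H^1(\partial E)$
\begin{equation}\label{eq:Q}
\partial^2\f(E)[u]:=\int_{\partial E}\big(|D_\tau u|^2-|B_{\partial E}|^2u^2\big)+\gamma\int_{\partial E}\int_{\partial E}\frac{|\nu_E(x)-\nu_E(y)|^2u(x)^2-(u(x)-u(y))^2}{|x-y|^\alpha}.
\end{equation}
In this form it is finite for all $\alpha<N$ (compare \cite[Section~6]{FFMMM}), and for $\alpha<N-1$ it agrees with the one in \cite{BC}. Let $\widetilde H^1(\partial E)$ be the subspace of functions with zero mean. Let $\J\subset\widetilde H^1(\partial E)$ consist of the functions $V\cdot\nu_E$, where $V(x)=Mx+a$ with $M$ skew-symmetric is an infinitesimal rigid motion. We measure the distance of a set $F$ from a bounded set $A$ of class $C^1$ by
$$
\D(F,A):=|F\triangle A|^2+\int_{\partial^*F}\min\Big\{1,\ \min_{y\in\partial A}\big(|x-y|^2+|\nu_F(x)-\nu_A(y)|^2\big)\Big\}\dd\mathcal H^{N-1}(x).
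$$

\begin{theorem}[Second variation criterion]\label{teo:second}
For a regular critical set $E$ the following are equivalent.
\begin{itemize}
\item[(i)] $\partial^2\f(E)[u]>0$ for every $u\in\widetilde H^1(\partial E)\setminus\J$.
\item[(ii)] There are $\delta,C>0$ such that, whenever $|F|=|E|$ and $|F\triangle E|<\delta$, for some rigid motion $R$
$$C^{-1}\D(F,RE)\le\f(F)-\f(E)\le C\,\D(F,RE).$$
\item[(iii)] There are $\delta,c>0$ such that $\f(F)\ge\f(E)+c\inf_R|F\triangle RE|^2$ whenever $|F|=|E|$ and $|F\triangle E|<\delta$, the infimum being over rigid motions.
\end{itemize}
\end{theorem}

\begin{remark}\label{rm:radial}
The hypothesis of \cite[Theorem~2.8]{BC} is positivity on the $L^2$-orthogonal complement, in $\widetilde H^1(\partial E)$, of the functions $a\cdot\nu_E$. Since $\J$ lies in the kernel of \eqref{eq:Q} (Lemma~\ref{lem:hess}), this implies (i). It also implies that for every skew-symmetric $M$ there is $a$ with $(Mx+a)\cdot\nu_E=0$. The flow of $Mx+a$ then preserves $E$ and fixes its barycenter. So that hypothesis forces $E$ to be radially symmetric, and \eqref{eq:BC} is contained in (ii).
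\end{remark}

An \emph{analytic deformation} of $E$ is a real analytic curve $t\mapsto X_t\in C^1(\partial E;\R^N)$, with $X_0$ the identity, such that the set $E^t$ bounded by $X_t(\partial E)$ has volume $|E|$ for small $|t|$.

\begin{theorem}[Criterion without nondegeneracy]\label{teo:deg}
For a regular critical set $E$ the following are equivalent.
\begin{itemize}
\item[(i)] $E$ is a local minimizer.
\item[(ii)] For every analytic deformation, $\f(E^t)\ge\f(E)$ for all sufficiently small $t>0$.
\item[(iii)] There are $q\ge2$ and $\delta,c,C>0$ with the following property. If $|F|=|E|$ and $|F\triangle E|<\delta$, there is a local minimizer $E'$ of class $C^2$, with the volume and the energy of $E$ and with $|E'\triangle E|\le C|F\triangle E|$, such that
$$\f(F)\ge\f(E)+c\min\{1,\D(F,E')\}^{q/2}.$$
\end{itemize}
In particular, if $N\le7$, then {\rm(iii)} holds for every local minimizer.
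\end{theorem}

Both criteria are consequences of the next result, in which no stability is assumed and the volume is free.

\begin{theorem}[Finite dimensional reduction]\label{teo:red}
Let $E$ be a regular critical set. There are $r,\delta>0$ and functions $f_0\equiv1$, $f_1,\dots,f_k\in C_c^\infty(\R^N)$ such that, setting
$$z(F):=\Big(\int_Ff_j-\int_Ef_j\Big)_{j=0,\dots,k}\in\R^{k+1},$$
the following holds. There is a family $(E_z)_{|z|<r}$ of bounded sets of class $C^2$, whose boundaries depend analytically on $z$ in $C^1$, with $E_0=E$ and $z(E_z)=z$. The function $g(z):=\f(E_z)$ is real analytic. For every $F$ with $|F\triangle E|<\delta$ we have $|z(F)|<r$ and
\begin{equation}\label{eq:red}
\f(F)-g(z(F))\asymp\D(F,E_{z(F)}),
\end{equation}
with constants independent of $F$.
\end{theorem}

We pass to the applications. The new point in the first one is the case of equality.

\begin{theorem}[Local minimality of the ball]\label{teo:ball}
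A ball $B$ is a local minimizer if and only if
$$\Theta:=\frac{\gamma\,\nl(B)}{\p(B)}<\Theta_*:=\frac{N+1}{\alpha(N-\alpha)} .$$
In this case it satisfies the conditions of Theorem~\ref{teo:second}.
\end{theorem}

Let $e(m):=\inf\{\f(F):|F|=m\}$. As in \cite{KMN}, a \emph{generalized minimizer} of volume $m$ is a finite family $(E^1,\dots,E^l)$ of sets of positive volume with $\sum_i|E^i|=m$ and $\sum_i\f(E^i)=e(m)$. Each member can be translated independently. We set
$$\A_m(F):=\inf\Big\{\Big\|\chi_F-\sum_i\chi_{E^i}\Big\|_{L^1}:(E^i)_i\text{ is a generalized minimizer of volume }m\Big\}.$$

\begin{theorem}[Global stability for every volume]\label{teo:glob}
Let $N\le7$ and $m>0$. There are $q\ge2$ and $c>0$ such that
\begin{equation}\label{eq:glob}
\f(F)\ge e(m)+c\,\A_m(F)^q\qquad\text{for every }F\text{ with }|F|=m .
\end{equation}
In any dimension, if all minimizers of volume at most $m$ are balls, then the generalized minimizers of volume $m$ consist of equal balls and \eqref{eq:glob} holds with $q=2$.
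\end{theorem}

The last assumption holds for every $m$ if $N=3$ \cite{CG,DL}, if $N=4$ and $\alpha=2$ \cite{4D}, and if $\alpha$ is small \cite[Theorem~2.11]{BC}. These results are not used in our proofs.

\begin{theorem}[Structure of the existence set]\label{teo:struct}
Let $N\le7$ and $m_1>0$. The volumes $m\in(0,m_1]$ for which a minimizer exists form a finite union of intervals and points, and $e$ is real analytic on $(0,m_1)$ outside a finite set.
\end{theorem}

\section{Second variation and $C^1$-local minimality}\label{sect:graphs}

Let $E$ be a regular critical set. Choose a smooth closed hypersurface $\Sigma$, with outer normal $n$, so close to $\partial E$ in $C^2$ that $\partial E=X_{\vphi_0}(\Sigma)$ for a small $\vphi_0\in C^{2,\beta}(\Sigma)$, where $X_\vphi(x):=x+\vphi(x)n(x)$. For $\vphi$ in a small ball $\U\subset C^1(\Sigma)$ centered at $\vphi_0$, let $\Omega_\vphi$ be the set bounded by $X_\vphi(\Sigma)$. Its outer normal, multiplied by the Jacobian of $X_\vphi$, is
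$$\nn_\vphi=J_\vphi\big(n-(I+\vphi B_\Sigma)^{-1}D_\tau\vphi\big),\qquad J_\vphi:=\det(I+\vphi B_\Sigma)>0,$$
which is a polynomial in $(\vphi,D_\tau\vphi)$. Thus $\p(\Omega_\vphi)=\int_\Sigma|\nn_\vphi|$ is analytic on $\U$, and its integrand is uniformly convex in $D_\tau\vphi$. We set $U(\vphi):=v_{\Omega_\vphi}\circ X_\vphi$.

\begin{lemma}\label{lem:an}
If $\U$ is small enough, the maps $U:\U\to L^\infty(\Sigma)$ and $\vphi\mapsto\nl(\Omega_\vphi)$ are analytic. The differential of the latter is $\psi\mapsto2\int_\Sigma U(\vphi)J_\vphi\psi$. Moreover
\begin{equation}\label{eq:DU}
\|DU(\vphi)\psi\|_{L^2}\le C\|\psi\|_{H^1},\qquad\|(DU(\vphi)-DU(\vphi_0))\psi\|_{L^2}\le C\|\vphi-\vphi_0\|_{C^1}\|\psi\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
By the divergence theorem,
$$U(\vphi)(x)=\frac1{N-\alpha}\int_\Sigma\frac{(X_\vphi(y)-X_\vphi(x))\cdot\nn_\vphi(y)}{|X_\vphi(y)-X_\vphi(x)|^\alpha}\dd y .$$
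Write $|X_\vphi(y)-X_\vphi(x)|^2=|X_{\vphi_0}(y)-X_{\vphi_0}(x)|^2(1+w_\vphi(x,y))$. Since $X_{\vphi_0}$ is bi-Lipschitz, $\vphi\mapsto w_\vphi$ is a continuous quadratic polynomial from $C^1(\Sigma)$ to $L^\infty(\Sigma\times\Sigma)$, and it vanishes at $\vphi_0$. Expanding $(1+w_\vphi)^{-\alpha/2}$, we see that the integrand is $|x-y|^{1-\alpha}$ times an analytic function of $\vphi$ with values in $L^\infty(\Sigma\times\Sigma)$. As $\alpha<N$,
\begin{equation}\label{eq:int}
\sup_{x\in\Sigma}\int_\Sigma|x-y|^{1-\alpha}\dd y<\infty ,
\end{equation}
so $U$ is analytic. Lemma~\ref{lem:app} gives the differential of $\nl(\Omega_\vphi)$, which is therefore analytic too, and the formula
$$DU(\vphi)\psi\,(x)=\int_\Sigma\frac{\big((\psi n)(y)-(\psi n)(x)\big)\cdot\nn_\vphi(y)}{|X_\vphi(y)-X_\vphi(x)|^\alpha}\dd y .$$
Let $T(x):=\int_\Sigma|(\psi n)(y)-(\psi n)(x)|\,|x-y|^{-\alpha}\dd y$. The two functions estimated in \eqref{eq:DU} are bounded by $CT$ and by $C\|\vphi-\vphi_0\|_{C^1}T$. By the Cauchy--Schwarz inequality and \eqref{eq:int},
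$$\|T\|_{L^2}^2\le C\int_\Sigma\int_\Sigma\frac{|(\psi n)(y)-(\psi n)(x)|^2}{|x-y|^{\alpha+1}}\le C\|\psi\|_{H^1}^2,$$
where the last step uses $\alpha+1<(N-1)+2$.
\end{proof}

From now on $f=(f_0,\dots,f_k)$, where $f_0\equiv1$ and $f_1,\dots,f_k\in C_c^\infty(\R^N)$ coincide with polynomials in a neighbourhood of $\overline E$. For $\mu\in\R^{k+1}$ we set
$$\LL_\mu(F):=\f(F)-\int_F\mu\cdot f,\qquad\LL_\mu(\vphi):=\LL_\mu(\Omega_\vphi),\qquad\mu^0:=(\lambda,0,\dots,0).$$
The function $\LL_\mu$ is analytic on $\U$, and $D\LL_{\mu^0}(\vphi_0)=0$ by \eqref{eq:EL}. Let $Q[\psi]:=D^2\LL_{\mu^0}(\vphi_0)[\psi,\psi]$. By Lemma~\ref{lem:an},
\begin{equation}\label{eq:cont}
\big|D^2\LL_\mu(\vphi)[\psi,\psi]-Q[\psi]\big|\le C\big(\|\vphi-\vphi_0\|_{C^1}+|\mu-\mu^0|\big)\|\psi\|_{H^1}^2 .
\end{equation}
Moreover $Q$ is the sum of a uniformly elliptic form in $D_\tau\psi$ and of a bilinear term bounded by $C\|\psi\|_{H^1}\|\psi\|_{L^2}$. Hence $Q$ is weakly lower semicontinuous on $H^1(\Sigma)$, and
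\begin{equation}\label{eq:gard}
\psi_h\rightharpoonup0,\quad\|\psi_h\|_{H^1}=1\qquad\Longrightarrow\qquad\liminf_hQ[\psi_h]>0 .
\end{equation}
To $\psi$ we associate the normal velocity $u_\psi:=\big((\psi n)\circ X_{\vphi_0}^{-1}\big)\cdot\nu_E$. This is an isomorphism of $H^1(\Sigma)$ onto $H^1(\partial E)$. The differential of $z(\Omega_\vphi)$ at $\vphi_0$ is $\ell(\psi):=\int_{\partial E}fu_\psi$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:hess}
We have $Q[\psi]=\partial^2\f(E)[u_\psi]$, and $\J$ is contained in the kernel of $\partial^2\f(E)$.
\end{lemma}

We call $f$ \emph{admissible} if $f_0,\dots,f_k$ are linearly independent on $\partial E$ and $Q[\psi]>0$ for every $\psi\ne0$ with $\ell(\psi)=0$.

\begin{lemma}\label{lem:adm}
An admissible $f$ exists. For every admissible $f$ there are $c,C>0$ such that
\begin{equation}\label{eq:coer}
Q[\psi]\ge c\|\psi\|_{H^1}^2-C|\ell(\psi)|^2\qquad\text{for all }\psi\in H^1(\Sigma).
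\end{equation}
\end{lemma}

\begin{proof}
Suppose that for every $h$ there is $\psi_h$ with $\|\psi_h\|_{H^1}=1$, $Q[\psi_h]\le0$ and $u_{\psi_h}$ orthogonal to all polynomials of degree at most $h$. Polynomials are dense in $L^2(\partial E)$, so $\psi_h\rightharpoonup0$, against \eqref{eq:gard}. Hence for some $h$ no such function exists. We then take a basis of the restrictions to $\partial E$ of the polynomials of degree at most $h$, starting with $1$, and cut off its other elements far from $E$.

If \eqref{eq:coer} fails, there are $\psi_h$ of unit norm with $Q[\psi_h]+h|\ell(\psi_h)|^2\le1/h$. Any weak limit $\psi$ satisfies $\ell(\psi)=0$ and $Q[\psi]\le0$, so $\psi=0$. This again contradicts \eqref{eq:gard}.
\end{proof}

Fix an admissible $f$, and $p>2$ so large that $W^{2,p}(\Sigma)\subset C^{1,\beta}(\Sigma)$.

\begin{proposition}\label{prop:fam}
For small $z\in\R^{k+1}$ the system
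$$D\LL_\mu(\vphi)=0,\qquad z(\Omega_\vphi)=z$$
has a unique solution $(\vphi_z,\mu(z))$ near $(\vphi_0,\mu^0)$ in $W^{2,p}(\Sigma)\times\R^{k+1}$. It depends analytically on $z$, and $\vphi_z$ is bounded in $C^{2,\beta}(\Sigma)$.
\end{proposition}

\begin{proof}
Let $H(\vphi):=H_{\partial\Omega_\vphi}\circ X_\vphi$. By Lemma~\ref{lem:an}, the map
$$(\vphi,\mu)\mapsto\Big(J_\vphi\big(H(\vphi)+2\gamma U(\vphi)-\mu\cdot f\circ X_\vphi\big),\ z(\Omega_\vphi)\Big)\in L^p(\Sigma)\times\R^{k+1}$$
is analytic near $(\vphi_0,\mu^0)$, and its first component represents $D\LL_\mu(\vphi)$. Its differential at $(\vphi_0,\mu^0)$ is
$$(\psi,\eta)\mapsto\big(L\psi-J_{\vphi_0}\,\eta\cdot f\circ X_{\vphi_0},\ \ell(\psi)\big),\qquad\text{where }\int_\Sigma\psi L\psi=Q[\psi].$$
The operator $L$ is the sum of a second order elliptic operator with continuous coefficients and of $2\gamma J_{\vphi_0}DU(\vphi_0)$. The latter is bounded from $C^1$ to $L^\infty$, hence compact from $W^{2,p}$ to $L^p$. So the differential is Fredholm of index zero. If $(\psi,\eta)$ is in its kernel, then $\ell(\psi)=0$ and $Q[\psi]=\eta\cdot\ell(\psi)=0$. Admissibility gives $\psi=0$ and then $\eta=0$.

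The analytic implicit function theorem now applies. By \eqref{eq:lip}, $H(\vphi_z)$ is bounded in $C^{0,\beta}$, and the last assertion follows from Schauder theory \cite[Theorems~9.19 and~6.2]{GT}.
\end{proof}

We set $E_z:=\Omega_{\vphi_z}$. Then $g(z)=\f(E_z)$ is analytic.

\begin{proposition}\label{prop:graph}
There are $r,\e,c,C>0$ such that, for $|z|<r$, $\|\vphi-\vphi_0\|_{C^1}<\e$ and $\psi:=\vphi-\vphi_z$,
\begin{gather}
c\|\psi\|_{H^1}^2-C|z(\Omega_\vphi)-z|^2\le\LL_{\mu(z)}(\Omega_\vphi)-\LL_{\mu(z)}(E_z)\le C\|\psi\|_{H^1}^2,\label{eq:g1}\\
\D(\Omega_\vphi,E_z)\asymp\|\psi\|_{H^1}^2.\label{eq:g2}
\end{gather}
\end{proposition}

\begin{proof}
Since $D\LL_{\mu(z)}(\vphi_z)=0$, Taylor's formula and \eqref{eq:cont} show that the middle term in \eqref{eq:g1} is $\frac12Q[\psi]+O(\e+r)\|\psi\|_{H^1}^2$. Also $\ell(\psi)=z(\Omega_\vphi)-z+O(\e+r)\|\psi\|_{L^1}$. Thus \eqref{eq:g1} follows from \eqref{eq:coer}.

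For \eqref{eq:g2}, let $x,x'\in\Sigma$, and let $d(x,x')$ be the distance in $\R^{2N}$ between the pairs (point, normal) of $\partial\Omega_\vphi$ at $X_\vphi(x)$ and of $\partial E_z$ at $X_{\vphi_z}(x')$. The correspondence between such pairs and the triples $(x,\vphi(x),D_\tau\vphi(x))$ is bi-Lipschitz. So
$$d(x,x')\asymp|x-x'|+|\vphi(x)-\vphi_z(x')|+|D_\tau\vphi(x)-D_\tau\vphi_z(x')|.$$
As $\vphi_z$ is bounded in $C^2$, we get $\min_{x'}d(x,x')\asymp|\psi(x)|+|D_\tau\psi(x)|$. Finally $|\Omega_\vphi\triangle E_z|\le C\|\psi\|_{L^1}$.
\end{proof}

\section{$L^1$-local minimality}\label{sect:l1}

The sets $E_z$, $|z|<r$, are uniformly of class $C^2$. So there is $\rho>0$ such that their signed distances $d_z$ are uniformly of class $C^2$ on $\{|d_z|<2\rho\}$. Let $\eta_z:=(1-d_z^2/\rho^2)_+^2$ and $\xi_z:=\eta_z\nabla d_z\in C^1_c(\R^N;\R^N)$. Then $|\dive\xi_z|\le\Lambda_0$ for some constant $\Lambda_0$. We define
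$$\mathcal E_z(F):=\int_{\partial^*F}(1-\xi_z\cdot\nu_F)=\p(F)-\int_F\dive\xi_z .$$
On $\{|d_z|<\rho\}$ the integrand equals $1-\eta_z+\frac12\eta_z|\nu_F-\nabla d_z|^2\asymp d_z^2+|\nu_F-\nabla d_z|^2$, and elsewhere it equals $1$. Since the normals $\nu_{E_z}$ are uniformly Lipschitz, the nearest point of $\partial E_z$ realizes the inner minimum in the definition of $\D$ up to a constant factor. Therefore
\begin{equation}\label{eq:exc}
\D(F,E_z)\asymp\mathcal E_z(F)+|F\triangle E_z|^2 .
\end{equation}
From $\mathcal E_0(G)\ge0=\mathcal E_0(E)$ we also obtain
\begin{equation}\label{eq:cal}
\p(E)\le\p(G)+\Lambda_0|G\triangle E|\qquad\text{for every }G .
\end{equation}

The following lemma replaces any competitor by a graph, with a gain of perimeter which dominates all the terms that are Lipschitz in $L^1$.

\begin{lemma}\label{lem:repl}
Let $\Lambda\ge2\Lambda_0$ and $\e>0$. There is $\delta>0$ such that, for every $F$ with $|F\triangle E|<\delta$, there is $G=\Omega_\vphi$ with $\|\vphi-\vphi_0\|_{C^1}<\e$ and
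$$\p(G)+\Lambda|G\triangle F|\le\p(F),\qquad|G\triangle E|\le4|F\triangle E| .$$
\end{lemma}

\begin{proof}
Let $G$ minimize $\p(G)+\Lambda|G\triangle F|$ among all sets. It exists because both terms are lower semicontinuous in $L^1_{\rm loc}$. Comparison with $F$ gives the first inequality. Comparison with $E$ and \eqref{eq:cal} give
$$\p(E)-\Lambda_0|G\triangle E|+\Lambda\big(|G\triangle E|-|F\triangle E|\big)\le\p(G)+\Lambda|G\triangle F|\le\p(E)+\Lambda|F\triangle E|,$$
which yields the second inequality and a bound on $\p(G)$. By the triangle inequality $G$ is a $(\Lambda,1)$-minimizer. So (R3) shows that, for $\delta$ small, $G$ is a graph as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:red}]
We prove \eqref{eq:red} for any admissible $f$. Take $r,\e$ from Proposition~\ref{prop:graph} and $c_0=c_0(|E|+1)$ from \eqref{eq:lip}. Fix $\Lambda\ge2\Lambda_0$ with $\Lambda\ge4(\gamma c_0+\|\mu(z)\cdot f\|_\infty)$ for all $|z|<r$. Let $|F\triangle E|<\delta$, with $\delta$ so small that Lemma~\ref{lem:repl} applies and $z:=z(F)$ satisfies $|z|<r$. With $G=\Omega_\vphi$ given by that lemma, set
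$$\psi:=\vphi-\vphi_z,\qquad\Delta:=\p(F)-\p(G)\ge\Lambda|F\triangle G| .$$
By the choice of $\Lambda$,
\begin{equation}\label{eq:Delta}
\tfrac34\Delta\le\LL_{\mu(z)}(F)-\LL_{\mu(z)}(G)\le\tfrac54\Delta,\qquad\tfrac12\Delta\le\mathcal E_z(F)-\mathcal E_z(G)\le\tfrac32\Delta .
\end{equation}
Since $|F\triangle G|\le5\delta$, we also have
\begin{equation}\label{eq:small}
|z(G)-z|^2+|F\triangle G|^2\le C\delta\Delta .
\end{equation}
The sets $F$ and $E_z$ have the same moments, so $\f(F)-g(z)=\LL_{\mu(z)}(F)-\LL_{\mu(z)}(E_z)$. We add \eqref{eq:g1} to the first estimate in \eqref{eq:Delta} and use \eqref{eq:small}. For $\delta$ small this gives
$$\f(F)-g(z)\asymp\Delta+\|\psi\|_{H^1}^2 .$$
On the other hand \eqref{eq:exc}, the second estimate in \eqref{eq:Delta}, \eqref{eq:small} and \eqref{eq:g2} give
\[\D(F,E_z)\asymp\Delta+\D(G,E_z)\asymp\Delta+\|\psi\|_{H^1}^2 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:second}]
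Clearly (ii) implies (iii).

\step1 Let $k:=\dim\J$. Choose infinitesimal rigid motions $V_1,\dots,V_k$ whose normal components form a basis of $\J$, and let $R_s$ be the time-one flow of $\sum_is_iV_i$. By density of polynomials we can choose $f_1,\dots,f_k$ such that $u\mapsto(\int_{\partial E}f_ju)_{j=1}^k$ is an isomorphism of $\J$ onto $\R^k$. Set
$$Z_F(s):=\Big(\int_Ff_j\circ R_s-\int_Ef_j\Big)_{j=1}^k .$$
Then $Z_E(0)=0$, $DZ_E(0)$ is invertible, and $\|Z_F-Z_E\|_{C^1(\{|s|\le1\})}\le C|F\triangle E|$. Hence, if $|F\triangle E|$ is small, $Z_F$ has a zero $s$ with $|s|\le C|F\triangle E|$. For this $s$, the set $R_sF$ is close to $E$ and $z(R_sF)=(|F|-|E|,0,\dots,0)$.

\step2 Assume (i). Functions in $\J$ have zero mean, so $f_0,\dots,f_k$ are linearly independent on $\partial E$. If $\psi\neq0$ and $\ell(\psi)=0$, then $u_\psi\in\widetilde H^1(\partial E)\setminus\J$. Thus $f$ is admissible, and \eqref{eq:red} applied to $R_sF$ gives
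\begin{equation}\label{eq:gauge}
\f(F)-g(z)\asymp\D(F,R_s^{-1}E_z),\qquad z=(|F|-|E|,0,\dots,0).
\end{equation}
For $|F|=|E|$ this is (ii).

\step3 Assume (iii), and let $u\in\widetilde H^1(\partial E)\setminus\J$. Choose $\zeta\in C_c^\infty(\R^N)$ orthogonal to $\J$ in $L^2(\partial E)$ and such that $\int_{\partial E}\zeta u\ne0$. We claim that, for all rigid motions $R$,
\begin{equation}\label{eq:orb}
\Big|\int_{RE}\zeta-\int_E\zeta\Big|\le C|RE\triangle E|^2 .
\end{equation}
The rigid motions preserving $E$ form a compact group $\mathcal S$, and $V_1,\dots,V_k$ span a complement of its Lie algebra. If $|RE\triangle E|$ is small, then $R$ is close to $\mathcal S$, so $RE=R_sE$ with $s$ small. The left-hand side of \eqref{eq:orb} is then $O(|s|^2)$, while $|s|\le C|Z_E(s)|\le C|RE\triangle E|$. If $|RE\triangle E|$ is not small, \eqref{eq:orb} is trivial.

Let now $\psi\in C^1(\Sigma)$ with $\int_{\partial E}u_\psi=0$. Let $F_t:=\Omega_{\vphi_0+t\psi+a(t)}$, where the constant $a(t)=O(t^2)$ is chosen so that $|F_t|=|E|$. Then $\f(F_t)-\f(E)=\frac12t^2Q[\psi]+o(t^2)$. If $|F_t\triangle RE|\le|F_t\triangle E|$, then $|RE\triangle E|=O(t)$, and by \eqref{eq:orb}
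$$\|\zeta\|_\infty|F_t\triangle RE|\ge\Big|\int_{F_t}\zeta-\int_{RE}\zeta\Big|\ge|t|\,\Big|\int_{\partial E}\zeta u_\psi\Big|-O(t^2).$$
So (iii) gives $Q[\psi]\ge2c\|\zeta\|_\infty^{-2}(\int_{\partial E}\zeta u_\psi)^2$. By density this extends to all $u_\psi\in\widetilde H^1(\partial E)$, and $\partial^2\f(E)[u]>0$.
\end{proof}

We use two facts about a real analytic function $h$ defined near $0\in\R^k$ with $h(0)=0$; see \cite{Loj,BM}. The \emph{\L ojasiewicz inequality} states that $|h(z)|\ge c\operatorname{dist}(z,h^{-1}(0))^q$ near $0$, for some $c>0$ and $q\ge2$. The \emph{curve selection lemma} states that, if $0$ is in the closure of $\{h<0\}$, there is an analytic curve $z(t)$ with $z(0)=0$ and $h(z(t))<0$ for small $t>0$.

\begin{proof}[Proof of Theorem~\ref{teo:deg}]
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. Assume (ii), and let $h$ be the restriction of $g-g(0)$ to $\{z_0=0\}$. Then $h\ge0$ near $0$. Indeed, otherwise the curve selection lemma would give an analytic deformation $X_{\vphi_{z(t)}}\circ X_{\vphi_0}^{-1}$ violating (ii).

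By \eqref{eq:red}, $\f(F)\ge\f(E)$ for all $F$ of volume $|E|$ near $E$. Hence $E_{z^*}$ is a local minimizer, with the volume and the energy of $E$, for every small zero $z^*$ of $h$. Given $F$, let $z=z(F)$, let $z^*$ be a zero of $h$ nearest to $z$, and let $E':=E_{z^*}$. Then $|E'\triangle E|\le C|z^*|\le 2C|z|\le C'|F\triangle E|$. By \eqref{eq:red} and the \L ojasiewicz inequality,
$$\f(F)-\f(E)\ge c\big(\D(F,E_z)+|z-z^*|^q\big).$$
We have $\|\vphi_z-\vphi_{z^*}\|_{C^1}\le C|z-z^*|$, and $\p(F)\le C(1+\D(F,E_z))$ by \eqref{eq:exc}. Therefore $\D(F,E')\le C(\D(F,E_z)+|z-z^*|^2)$, and (iii) follows. The last assertion follows from Proposition~\ref{prop:reg}.
\end{proof}

\section{Local minimality of the ball}\label{sect:ball}

In this section we prove Theorem~\ref{teo:ball}. By scaling, $B$ is the unit ball. We denote by $\Av$ the mean over $\theta\in\partial B$.

\subsection{Ellipsoids}
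Let $M$ be symmetric with zero trace. Since $|B\cap(x+B)|$ is a radial function of $x$, a change of variables gives
$$\p(e^MB)=\p(B)\Av|e^{-M}\theta|,\qquad\nl(e^MB)=\nl(B)\Av|e^M\theta|^{-\alpha}.$$
With $m_j:=\theta\cdot M^j\theta$ we have $|e^M\theta|^2=1+2m_1+2m_2+\frac43m_3+O(|M|^4)$, and
$$\Av m_j=\frac{\tr M^j}N,\qquad\Av m_1m_j=\frac{2\tr M^{j+1}}{N(N+2)},\qquad\Av m_1^3=\frac{8\tr M^3}{N(N+2)(N+4)} .$$
Hence, for every $a\in\R$,
$$\Av|e^M\theta|^a=1+\frac{a(N+a)}{N(N+2)}\Big(\tr M^2+\frac{2(N+2a)}{3(N+4)}\tr M^3\Big)+O(|M|^4),$$
and therefore
\begin{equation}\label{eq:ell}
\frac{\f(e^MB)-\f(B)}{\p(B)}=\frac{N+1}{N(N+2)}\bigg[\Big(1-\frac\Theta{\Theta_*}\Big)\tr M^2-\frac{2\big(N+2+(N-2\alpha)\frac\Theta{\Theta_*}\big)}{3(N+4)}\tr M^3\bigg]+O(|M|^4).
\end{equation}
So $B$ is not a local minimizer if $\Theta>\Theta_*$. If $\Theta=\Theta_*$, the coefficient of $\tr M^3$ is a negative multiple of $N+1-\alpha$. For $N\ge3$ we can take $M=s\operatorname{diag}(N-1,-1,\dots,-1)$ with $s\to0^+$, which has $\tr M^3>0$. Again $B$ is not a local minimizer.

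\subsection{Second variation of the ball}
By the Funk--Hecke formula, the form \eqref{eq:Q} acts on spherical harmonics of degree $d$ with eigenvalue
$$Q_d=(d-1)(d+N-1)-2\gamma(\kappa_d-\kappa_1),\qquad\kappa_d:=\int_{\partial B}\frac{1-P_{N,d}(x\cdot y)}{|x-y|^\alpha}\dd y,$$
where $P_{N,d}$ is the Legendre polynomial of dimension $N$. For $\alpha<N-1$ we have $\kappa_d=\mu_0-\mu_d$, where the numbers $\mu_d$, computed in \cite[Section~5]{BC}, satisfy $\mu_{d+1}=\frac{\alpha+2d}{2N-2-\alpha+2d}\mu_d$. Thus the differences $\delta_d:=\kappa_{d+1}-\kappa_d$ satisfy
\begin{equation}\label{eq:rec}
\delta_{d+1}=\frac{\alpha+2d}{2N-\alpha+2d}\,\delta_d,\qquad\delta_0=\kappa_1>0 .
\end{equation}
By analyticity in $\alpha$, \eqref{eq:rec} holds for all $\alpha<N$. In particular $\delta_d$ is decreasing. Since $Q_d=\sum_{j=1}^{d-1}(2j+N-1-2\gamma\delta_j)$, all the $Q_d$ with $d\ge2$ are positive as soon as $Q_2$ is. The ellipsoids have normal velocity $\theta\cdot M\theta$, which has degree two, so \eqref{eq:ell} gives $Q_2=(N+1)(1-\Theta/\Theta_*)$. As $\J$ consists of the harmonics of degree one, condition (i) of Theorem~\ref{teo:second} holds for $\Theta<\Theta_*$.

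\subsection{The endpoint in the plane}
It remains to consider $N=2$ and $\Theta=\Theta_*=3/(\alpha(2-\alpha))$. Here the cubic term vanishes and ellipses turn out to increase the energy, so we add a mode of degree four. Let $M=\operatorname{diag}(1,-1)$, and let $B^\e$ be the set of area $\pi$ with radial function $(1+\e^2/2)^{-1/2}(1+\e\cos4\theta)$. The function
$$W(s,\e):=\frac{\f(e^{sM}B^\e)-\f(B)}{2\pi}$$
is smooth by Lemma~\ref{lem:an}, and it is even in $s$, as a rotation by $\pi/2$ shows. By criticality and \eqref{eq:ell},
$$W(s,\e)=a_1s^4+a_2s^2\e+a_3\e^2+O(s^6+|\e|^3+s^4|\e|+s^2\e^2).$$
We compute the coefficients by means of $k_a^\pm(\theta):=(\cosh2s\pm\sinh2s\cos2\theta)^a$.

By Laplace's integral, $\Av k_a^\pm$ is the Legendre function $P_a(\cosh2s)=1+L\sigma+\frac14L(L-2)\sigma^2+O(\sigma^3)$, where $L=a(a+1)$ and $\sigma=\sinh^2s$. Since $W(s,0)=\Av k_{1/2}^--1+\Theta_*(\Av k_{-\alpha/2}^+-1)$, we get
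$$a_1=\tfrac3{64}(3-\alpha)(1+\alpha).$$

The coefficient of $\cos4\theta$ in $k_a^\pm$ is $a(a-1)s^2+O(s^4)$. The perimeter of $e^{sM}B^\e$ is the anisotropic perimeter of $B^\e$ with density $h=k^-_{1/2}$. So its contribution to $\partial_\e W(s,0)$ is
$$\Av\big[(h+h'')\cos4\theta\big]=\tfrac{15}8s^2+O(s^4).$$
The nonlocal energy of $e^{sM}B^\e$ is that of $B^\e$ for the kernel $|x|^{-\alpha}k^+_{-\alpha/2}(\arg x)$. In polar coordinates centered at the boundary point $e^{i\theta}$, the corresponding potential of $B$ is
$$w(\theta)=\frac1{2-\alpha}\int_{-\pi/2}^{\pi/2}k^+_{-\alpha/2}(\theta+\omega)(2\cos\omega)^{2-\alpha}\dd\omega .$$
Let $w_0$ be its value for $s=0$. By scaling, $(4-\alpha)\nl(B)=4\pi w_0$. The mean of $\cos4\omega$ on $(-\frac\pi2,\frac\pi2)$ with weight $\cos^{2-\alpha}\omega$ is $-\frac{\alpha(2-\alpha)}{(4-\alpha)(6-\alpha)}$. Hence the nonlocal contribution to $\partial_\e W(s,0)$ is
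$$\Theta_*\frac{4-\alpha}{w_0}\Av[w\cos4\theta]=-\frac{3\alpha(\alpha+2)}{8(6-\alpha)}s^2+O(s^4),\qquad\text{so that}\qquad a_2=\frac{3(3-\alpha)(10+\alpha)}{8(6-\alpha)} .$$

Finally, $Q_2=0$ means $2\gamma\delta_1=3$. By \eqref{eq:rec},
$$a_3=\frac{Q_4}4=\frac14\bigg[15-3\Big(1+\frac{\alpha+2}{6-\alpha}+\frac{(\alpha+2)(\alpha+4)}{(6-\alpha)(8-\alpha)}\Big)\bigg]=\frac{3(3-\alpha)(14-\alpha)}{(6-\alpha)(8-\alpha)} .$$
Choosing $\e=-s^2/2$ we obtain
$$W(s,-s^2/2)=-\frac{3(3-\alpha)(\alpha^2-3\alpha+8)}{64(8-\alpha)}\,s^4+O(s^6),$$
which is negative for small $s\ne0$. This completes the proof of Theorem~\ref{teo:ball}.\qed

\section{Global minimality}\label{sect:glob}

By dilation, $e(m)\le e(m')\le(m'/m)^2e(m)$ for $m\le m'$, so $e$ is continuous. By placing bounded sets far apart, $e$ is subadditive. In particular every member of a generalized minimizer is a minimizer. The following lemma is a standard form of concentration compactness; compare \cite{FL,KMN}.

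\begin{lemma}\label{lem:cc}
For $m$ in a compact subset of $(0,\infty)$, the members of generalized minimizers of volume $m$ have volume at least some $m_->0$. If $|F_h|=m$ and $\f(F_h)\to e(m)$, then along a subsequence
$$\Big|F_h\triangle\bigcup_i(x_h^i+E^i)\Big|\to0$$
for a generalized minimizer $(E^i)_i$ and points with $|x_h^i-x_h^j|\to\infty$ for $i\ne j$.
\end{lemma}

\begin{proof}
Suppose that $e(m)=e(m')+e(m-m')$ with $0<m'\le m/2$. Then $c\,(m')^{(N-1)/N}\le e(m')\le Cm'$, by the isoperimetric inequality and by dilation. So $m'\ge m_-$, which proves the first assertion.

Order the cubes of the unit lattice so that the volumes $a_h^j$ of their intersections with $F_h$ are nonincreasing in $j$. By the relative isoperimetric inequality, $\sum_j(a_h^j)^{(N-1)/N}\le C$. Since $a_h^j\le m/j$, we get $\sum_{j>j_0}a_h^j\le Cj_0^{-1/N}$ uniformly in $h$. Along a subsequence, the distance between any two of the ordered cubes is either bounded or divergent. We group the cubes accordingly and choose a center $x_h^i$ in each group. Along a further subsequence, $F_h-x_h^i\to E^i$ in $L^1_{\rm loc}$. The tail estimate gives $\sum_i|E^i|=m$, and lower semicontinuity gives $\sum_i\f(E^i)\le e(m)$.

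By subadditivity and continuity of $e$, equality holds, each nonnull $E^i$ is a minimizer, and $e(m)=e(|E^i|)+e(m-|E^i|)$, with $e(0):=0$. So only finitely many $E^i$ are nonnull. Since no volume is lost, the stated convergence follows.
\end{proof}

Let $b(m)$ be the energy of a ball of volume $m$.

\begin{lemma}\label{lem:equal}
If a generalized minimizer consists of at least two balls, then they have the same volume $x$, and $b''(x)>0$.
\end{lemma}

\begin{proof}
We have $b(m)=A_1m^{1-a}+A_2m^{1+\sigma}$ with $A_1,A_2>0$, $a=1/N$ and $\sigma=1-\alpha/N\in(0,1)$. Suppose that two of the volumes are $x$ and $y=e^\omega x$, with $\omega>0$. Optimality gives $b'(x)=b'(y)$ and $b''(x)+b''(y)\ge0$. The first condition reads
$$K:=(1-a)A_1x^{-a}(1-e^{-a\omega})=(1+\sigma)A_2x^\sigma(e^{\sigma\omega}-1),$$
and then
$$x\big(b''(x)+b''(y)\big)=K\big(\Phi(\sigma)-\Phi(-a)\big),\qquad\Phi(t):=(1+e^{-\omega})\frac t{e^{t\omega}-1}+e^{-\omega}t .$$
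The function $\Phi$ is convex, and $\Phi(1)<\Phi(0)$ because $\omega<\sinh\omega$. Hence $\Phi(\sigma)<\Phi(0)<\Phi(-a)$, a contradiction.

So all the volumes equal some $x$, and $2b(x)\le b(2x)$. This means $A_1x^{1-a}(1-2^{-a})\le A_2x^{1+\sigma}(2^\sigma-1)$. Since $1-2^{-a}>a(1-a)\log2$ and $2^\sigma-1<\sigma(1+\sigma)\log2$, we conclude that $b''(x)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:glob}]
Note that $\A_m\le2m$. If \eqref{eq:glob} fails for all $c$ and $q$, there are sets $F_h$ of volume $m$ with $\f(F_h)-e(m)<h^{-1}(\A_m(F_h)/2m)^h$. If it fails for $q=2$, we take instead $\f(F_h)-e(m)<h^{-1}\A_m(F_h)^2$. In both cases Lemma~\ref{lem:cc} applies, and the sets $E^i$ are regular critical sets. It suffices to prove \eqref{eq:glob} for $F_h$, with $h$ large and with constants independent of $h$.

\step1 Let $E_h^*:=\bigcup_i(x_h^i+E^i)$. Adding the translated fields $\xi_0$ of the sets $E^i$, we see that \eqref{eq:cal} holds for $E_h^*$ with a fixed $\Lambda_0$. Let $\Lambda\ge2\Lambda_0$ be a constant to be chosen, and let $G_h$ minimize $\p(G)+\Lambda|G\triangle F_h|$. As in Lemma~\ref{lem:repl}, $G_h$ is a $(\Lambda,1)$-minimizer and $|G_h\triangle E_h^*|\to0$. By (R1), $G_h$ eventually lies within distance $1$ of $E_h^*$. So $G_h$ is a union of mutually distant sets $x_h^i+G_h^i$, with $G_h^i\to E^i$ in $L^1$. Setting $\eta:=|F_h\triangle G_h|\to0$ and dropping the interaction between different pieces, we get
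\begin{equation}\label{eq:split}
\f(F_h)\ge\sum_i\f(G_h^i)+(\Lambda-\gamma c_0)\eta .
\end{equation}

\step2 Apply Theorem~\ref{teo:red} to each $E^i$, obtaining families $E^i_{z^i}$ and functions $g^i$. Let $\Gamma(z):=\sum_ig^i(z^i)-e(m)$ for $z=(z^i)_i$. On the hyperplane $\Pi:=\{\sum_iz_0^i=0\}$ we have $\Gamma\ge0$ by subadditivity, and the zeros of $\Gamma$ in $\Pi$ give generalized minimizers of volume $m$.

Now let $z^i$ be the moments of $G_h^i$. Since $|\sum_iz_0^i|=\big||G_h|-m\big|\le\eta$, there is $\tilde z\in\Pi$ with $|z-\tilde z|\le\eta$. Let $C_1$ be a Lipschitz constant of $\Gamma$ near $0$. It does not depend on $\Lambda$, so we can choose $\Lambda\ge\gamma c_0+C_1+1$. By \eqref{eq:split} and \eqref{eq:red},
$$\f(F_h)-e(m)\ge\Gamma(\tilde z)+c\sum_i|G_h^i\triangle E^i_{z^i}|^2+\eta .$$
Let $z^*$ be a zero of $\Gamma$ in $\Pi$ nearest to $\tilde z$. The \L ojasiewicz inequality gives $\Gamma(\tilde z)\ge c|\tilde z-z^*|^q$, while
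$$\A_m(F_h)\le C\eta+\sum_i|G_h^i\triangle E^i_{z^i}|+C|\tilde z-z^*| .$$
This proves \eqref{eq:glob} for $F_h$.

\step3 Suppose that all the $E^i$ are balls, which we may center at the origin. They are local minimizers, so by Theorem~\ref{teo:ball} they satisfy condition (i) of Theorem~\ref{teo:second}. In the proof of that theorem we can take $f_j=x_j$ near $\overline{E^i}$. Then, by the uniqueness in Proposition~\ref{prop:fam}, the sets $E_z$ in \eqref{eq:gauge} are concentric balls. Thus
$$\f(G_h^i)\ge b(|G_h^i|)+c|G_h^i\triangle B_h^i|^2$$
for some ball $B_h^i$ of volume $|G_h^i|$. We repeat Step~2 using only the volumes as variables, with $\Gamma(z)=\sum_ib(|E^i|+z_0^i)-e(m)$. By Lemma~\ref{lem:equal}, $\Gamma(z)\ge c|z|^2$ on $\Pi$ near $0$; this is trivial if there is only one ball. So we obtain $q=2$.
\end{proof}

For the last proof we recall that sets defined, through finitely many Boolean operations and projections, from polynomials and from analytic functions restricted to compact balls are called globally subanalytic. Such a subset of $\R$ is a finite union of points and intervals. A function of one variable with such a graph is analytic outside a finite set. See \cite{DM}.

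\begin{proof}[Proof of Theorem~\ref{teo:struct}]
Balls are minimizers for $m\le m_0$, for some $m_0>0$ \cite[Theorem~1.3]{FFMMM}. So it is enough to consider $m\in I:=[m_0,m_1]$. Let $m_-\le m_0$ be given by Lemma~\ref{lem:cc} for $I$. By Proposition~\ref{prop:reg}, minimizers with volume in $[m_-,m_1]$ are regular critical sets and lie, after a translation, in a fixed ball. Those lying in this ball form a compact subset of $L^1$, by the continuity of $e$.

Cover this compact set by finitely many neighbourhoods as in Theorem~\ref{teo:red}, centered at sets $E^j$. We take them so small that the corresponding moments range in a closed ball $K_j$ inside the domain of $g^j$. The set
$$S:=\bigcup_j\big\{\big(|E^j|+z_0,\ g^j(z)\big):z\in K_j\big\}\subset\R^2$$
is globally subanalytic, and each of its points is the pair (volume, energy) of some set. If a minimizer $F$ lies in the $j$-th neighbourhood, then $\f(F)\ge g^j(z(F))\ge e(|F|)=\f(F)$, so $(|F|,\f(F))\in S$. Generalized minimizers exist by Lemma~\ref{lem:cc}. Therefore, for $m\in I$,
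$$e(m)=\min\Big\{\sum_{i=1}^lt_i:\ l\le m_1/m_-,\ (s_i,t_i)\in S,\ \sum_{i=1}^ls_i=m\Big\},$$
and a minimizer exists if and only if $(m,e(m))\in S$. Hence the graph of $e$ over $I$ and the set of such $m$ are globally subanalytic.
\end{proof}

\section{Appendix}

\begin{lemma}\label{lem:app}
Let $S$ be a closed hypersurface of class $C^1$, and let $t\mapsto X_t$ be a $C^1$ curve in $C^1(S;\R^N)$ of embeddings whose images bound sets $A_t$. Let $V_t:=\partial_tX_t\circ X_t^{-1}$. Then, for $x=X_t(x_0)$,
\begin{equation}\label{eq:app}
\frac{\mathrm d}{\mathrm dt}v_{A_t}(X_t(x_0))=\int_{\partial A_t}\frac{(V_t(y)-V_t(x))\cdot\nu_{A_t}(y)}{|x-y|^\alpha}\dd y,\qquad\frac{\mathrm d}{\mathrm dt}\nl(A_t)=2\int_{\partial A_t}v_{A_t}V_t\cdot\nu_{A_t}.
\end{equation}
\end{lemma}

\begin{proof}
For the smooth kernel $(|x-y|^2+\e^2)^{-\alpha/2}$ both identities follow from the transport formula and the divergence theorem. In the first one, the integrand is bounded by $C|x-y|^{1-\alpha}$ uniformly in $\e$ and locally uniformly in $t$, and this is integrable on $\partial A_t$. In the second one, the potentials are uniformly bounded. We integrate in $t$ and let $\e\to0$ by dominated convergence. The limiting right-hand sides are continuous in $t$, so \eqref{eq:app} follows.
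\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hess}]
Write $\nu=\nu_E$. Apply \eqref{eq:app} to $X_{\vphi_0}$ composed with a smooth flow on $\Sigma$, so that $A_t=E$ and $V_t$ is tangential. It follows that $v_E$ is Lipschitz along $\partial E$ and that, for every tangent vector $\xi$ at $x$,
\begin{equation}\label{eq:tang}
\xi\cdot D_\tau v_E(x)=-\int_{\partial E}\frac{\xi\cdot(\nu(y)-\nu(x))}{|x-y|^\alpha}\dd y .
\end{equation}
By \eqref{eq:EL}, $H_{\partial E}$ is Lipschitz, so $\partial E$ is of class $W^{3,p}$ for all finite $p$.

Now deform $\partial E$ with a $C^2$ velocity $V=u\nu+V_\tau$. Along the trajectories, the mean curvature has derivative $-\Delta_\tau u-|B_{\partial E}|^2u+V_\tau\cdot D_\tau H_{\partial E}$. By \eqref{eq:app} and \eqref{eq:tang}, the derivative of the potential is the integral below plus $V_\tau\cdot D_\tau v_E$. The tangential terms cancel by \eqref{eq:EL}. So the derivative of $H+2\gamma v$ is
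$$\mathcal Tu:=-\Delta_\tau u-|B_{\partial E}|^2u+2\gamma\int_{\partial E}\frac{u(y)-u(x)\,\nu(x)\cdot\nu(y)}{|x-y|^\alpha}\dd y,$$
where the integral converges absolutely. Since $H+2\gamma v-\lambda$ vanishes on $\partial E$, for smooth $\psi$ we obtain $Q[\psi]=\int_{\partial E}u_\psi\mathcal Tu_\psi$. Symmetrizing in $x$ and $y$, and using $2(1-\nu(x)\cdot\nu(y))=|\nu(x)-\nu(y)|^2$, we find \eqref{eq:Q}. The general case follows by density. Finally, rigid motions preserve \eqref{eq:EL}, so $\mathcal Tu=0$ for $u\in\J$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} {\sc E.~Acerbi, N.~Fusco, and M.~Morini}, {\em Minimality via second variation for a nonlocal isoperimetric problem}, Comm. Math. Phys., 322 (2013), pp.~515--557.

\bibitem{BM} {\sc E.~Bierstone and P.~D. Milman}, {\em Semianalytic and subanalytic sets}, Publ. Math. IH\'ES, 67 (1988), pp.~5--42.

\bibitem{BW} {\sc N.~Bohr and J.~A. Wheeler}, {\em The mechanism of nuclear fission}, Phys. Rev., 56 (1939), pp.~426--450.

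\bibitem{BC} {\sc M.~Bonacini and R.~Cristoferi}, {\em Local and global minimality results for a nonlocal isoperimetric problem on $\R^N$}, SIAM J. Math. Anal., 46 (2014), pp.~2310--2349. Numbering as in arXiv:1307.5269.

\bibitem{CE} {\sc T.~F. Chan and S.~Esedo\=glu}, {\em Aspects of total variation regularized $L^1$ function approximation}, SIAM J. Appl. Math., 65 (2005), pp.~1817--1837.

\bibitem{CES} {\sc O.~Chodosh, M.~Engelstein, and L.~Spolaor}, {\em The Riemannian quantitative isoperimetric inequality}, J. Eur. Math. Soc., 25 (2023), pp.~1711--1741.

\bibitem{CG} {\sc O.~Chodosh and M.~Gianocca}, {\em No compromise in the liquid drop model}, arXiv:2608.11517.

\bibitem{CL} {\sc M.~Cicalese and G.~P. Leonardi}, {\em A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal., 206 (2012), pp.~617--643.

\bibitem{4D} {\em Classification of minimizers for the four-dimensional Newtonian liquid drop}, arXiv:2612.28794.

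\bibitem{DL} {\sc K.~Deng and S.~Luo}, {\em Classification of minimizers for the Riesz liquid drop model in dimension three}, arXiv:2612.22534.

\bibitem{DM} {\sc L.~van~den Dries and C.~Miller}, {\em Geometric categories and o-minimal structures}, Duke Math. J., 84 (1996), pp.~497--540.

\bibitem{FFMMM} {\sc A.~Figalli, N.~Fusco, F.~Maggi, V.~Millot, and M.~Morini}, {\em Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys., 336 (2015), pp.~441--507.

\bibitem{Fr} {\sc R.~L. Frank}, {\em Non-spherical equilibrium shapes in the liquid drop model}, J. Math. Phys., 60 (2019), 071506.

\bibitem{FL} {\sc R.~L. Frank and E.~H. Lieb}, {\em A compactness lemma and its application to the existence of minimizers for the liquid drop model}, SIAM J. Math. Anal., 47 (2015), pp.~4436--4450.

\bibitem{FN} {\sc R.~L. Frank and P.~T. Nam}, {\em Existence and nonexistence in the liquid drop model}, Calc. Var. Partial Differential Equations, 60 (2021), 223.

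\bibitem{FJ} {\sc N.~Fusco and V.~Julin}, {\em A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations, 50 (2014), pp.~925--937.

\bibitem{GZ} {\sc Z.~Gao and C.~Zhang}, {\em Optimal quantitative stability near the Coulomb fission threshold}, arXiv:2611.30309.

\bibitem{GT} {\sc D.~Gilbarg and N.~S. Trudinger}, {\em Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{KMN} {\sc H.~Kn\"upfer, C.~B. Muratov, and M.~Novaga}, {\em Low density phases in a uniformly charged liquid}, Comm. Math. Phys., 345 (2016), pp.~141--183.

\bibitem{Loj} {\sc S.~\L ojasiewicz}, {\em Ensembles semi-analytiques}, IH\'ES lecture notes, 1965.

\bibitem{Mag} {\sc F.~Maggi}, {\em Sets of finite perimeter and geometric variational problems}, Cambridge University Press, Cambridge, 2012.

\bibitem{Whi} {\sc B.~White}, {\em A strong minimax property of nondegenerate minimal submanifolds}, J. Reine Angew. Math., 457 (1994), pp.~203--218.

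\end{thebibliography}

\end{document}
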